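\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\case}[1]{\medskip\noindent\underline{\textbf{#1}}}
\allowdisplaybreaks

\begin{document}

\title[Smoothing \& Scattering for KP-I on $\R^3$]{Smoothing \& Small Energy Scattering for the KP-I Equation on $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every solution of the three-dimensional KP-I equation which is small in the energy space scatters. No spatial decay, symmetry, or extra regularity is assumed. The convergence holds in all norms of the energy scale below the energy itself. The main tool is a global in time bilinear estimate in which the Duhamel integral gains half a derivative. It is obtained from dyadic and angular decompositions near the resonant set, together with a trilinear restriction inequality. The remaining half derivative in the nonlinearity is handled by a high-low argument, on time intervals whose number depends on the frequency but not on the total length of time.
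\end{abstract}

\maketitle

\section{Introduction}

We study the long-time behavior of real solutions of the KP-I equation
\begin{equation}\label{eq:KP}
\begin{cases}
u_t+u_{xxx}-\partial_x^{-1}\Delta_y u+(u^2)_x=0,\quad (x,y)\in\R\times\R^2,\ t\in\R,\\
u(\cdot,0)=u_0 .
\end{cases}
\end{equation}
The equation goes back to \cite{KP}. It describes weakly nonlinear, nearly one-directional waves in a medium with positive dispersion. Its mass and energy are
\[ M(u)=\int u^2,\qquad H(u)=\frac12\|u\|_{\dot E}^2-\frac13\int u^3,\qquad \|u\|_{\dot E}^2=\int u_x^2+|\partial_x^{-1}\nabla_yu|^2, \]
and the energy space is $E=L^2\cap\dot E$. The scaling $u\mapsto\lambda^2u(\lambda^3t,\lambda x,\lambda^2y)$ leaves the product $\|u\|_{L^2}\|u\|_{\dot E}$ unchanged. Equation \eqref{eq:KP} has solitary waves in $E$ \cite{dBS}, so scattering cannot hold for all data. The question we answer is whether it holds when this product is small.

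Much is known for KP-II, in which the transverse term has the opposite sign. In two dimensions, Bourgain \cite{B1} proved global well-posedness in $L^2$, and Hadac, Herr, and Koch \cite{HHK} proved small data scattering in the critical space. Koch and Li \cite{KL} obtained small data scattering in critical spaces in three dimensions. These results use the fact that KP-II has no nontrivial three-wave resonances.

For KP-I the resonant set is a hypersurface. Molinet, Saut, and Tzvetkov \cite{MST} showed that, as a result, the planar equation cannot be solved by iteration in Sobolev spaces. Ionescu, Kenig, and Tataru \cite{IKT} proved global well-posedness in the energy space on $\R^2$ by working on frequency-dependent time intervals. Small spatially localized solutions on $\R^2$ were studied globally in time in \cite{HIT}. In three dimensions, low regularity local well-posedness was proved by Herr, Sanwal, and Schippa \cite{HSS}. As far as we know, no scattering theorem for \eqref{eq:KP} has appeared in the energy space or in any other translation-invariant space.

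Our starting point is the work of Compaan \cite{C} on the Zakharov and Klein-Gordon-Schr\"odinger systems, which builds on \cite{CDKS}. There, dyadic and angular decompositions near the resonant set show that the Duhamel term gains almost half a derivative. This gain is then combined with Bourgain's high-low method \cite{B2} and the conserved energy. We follow the same plan. The interaction of a long and a short KP-I wave resembles that of an acoustic and a Schr\"odinger wave, and we again find a gain of half a derivative.

Two further problems arise. First, the estimate must hold for infinite time. For this we use a trilinear restriction inequality in $L^p(\R^4)$ with $p<1$. Such inequalities are due to Bejenaru \cite{Be} and Bejenaru and Chan \cite{BC}. They were recently applied by Bejenaru, Borges, and Chan \cite{BBC} to a quadratic Schr\"odinger equation on $\R^3$, whose nonlinearity contains no derivative. Second, half a derivative does not compensate for the derivative in \eqref{eq:KP}. We therefore do not iterate. We show that the time axis splits into $O(K^{12/5})$ intervals on which the part of the solution at frequency $K$ is close to a free wave, and we restart from the energy bound on each of them. Restarting in this way is the idea of \cite{IKT}. Here the intervals depend on the solution, and their number is bounded globally in time.

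Section \ref{notation} sets up the function spaces, and Section \ref{statements} contains the results. In Section \ref{scatProof} we deduce scattering from two bilinear estimates. Section \ref{restProof} proves the restriction inequality that we need. The bilinear estimates are proved in Sections \ref{AProof} and \ref{BProof}.

\section{Notation \& Function Spaces}\label{notation}

We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ if also $b\lesssim a$. Frequencies are denoted $k=(\xi,\eta)$, with $\eta=(\eta',\eta'')$. The \emph{slope} of $k$ is $v=\eta/\xi$. The linear flow is $S(t)=e^{it\omega(D)}$, where
\[ \omega(k)=\xi^3+\xi|v|^2,\qquad \nabla\omega(k)=(3\xi^2-|v|^2,\,2v). \]
It commutes with complex conjugation and with rotations in $y$. The Galilean transformations $v\mapsto v+v_0$ change $\omega$ by a linear function. They act on free waves by volume-preserving linear maps of space-time which fix $t$. We set
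\[ \|u\|_{E^s}=\|(1+\xi^2+|v|^2)^{s/2}\hat u\|_{L^2},\qquad E=E^1 . \]

For dyadic $K\ge2$, let $P_K$ be the sharp projection to $K/2<|\xi|+|\eta|^{1/2}\le K$. Let $P_1$ be the projection to $|\xi|+|\eta|^{1/2}\le1$. Then
\begin{equation}\label{eq:bern}
\|P_Ku\|_{L^2}\le 4K^{-1}\|u\|_E,\qquad \|P_Ku\|_{L^r}\lesssim K^{\frac52-\frac5r}\|P_Ku\|_{L^2}\quad(r\ge2).
\end{equation}
In particular $E\subset L^3$. Integrating in $\eta$ and applying van der Corput's lemma in $\xi$ shows that the kernel of $S(t)$, smoothly localized to $|\xi|\approx\mu$, is $O(\mu^{1/2}|t|^{-3/2})$. The $TT^*$ argument \cite{KT} and a dyadic sum give
\begin{equation}\label{eq:str}
\|S(t)f\|_{L^q_tL^r}\lesssim K^{\frac1{3q}}\|f\|_{L^2},\qquad \tfrac2q+\tfrac3r=\tfrac32,\quad 2<q<\infty,
\end{equation}
when $\hat f$ is supported in $|\xi|\lesssim K$. For functions $f,g$ from $I=[t_0,t_1)$ to $L^2$, put
\[ B_I(f,g)(t)=\int_{t_0}^tS(-t')\,\partial_x\big(S(t')f(t')\cdot S(t')g(t')\big)\,dt' . \]

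\begin{definition}
A \emph{weak solution} of \eqref{eq:KP} is a real $u\in L^\infty(\R;E)$ whose profile $f(t)=S(-t)u(t)$ satisfies $f=f(t_0)-B_I(f,f)$ in $H^{-3}$ on every interval $I=[t_0,t_1)$.
\end{definition}

The profile of a weak solution is continuous in $L^2$, by \eqref{eq:bern}. We measure profiles in a variant of the $U^p$ spaces of Koch and Tataru (see \cite{HHK}). Let $\delta\in(0,\frac1{100})$ be an absolute constant for which Proposition \ref{dyadic} and Lemma \ref{thin} hold. Those two statements do not involve the space defined next. Put $\theta=\frac12+\frac\delta2$.

\begin{definition}
An \emph{atom} on $I$ is a function $n^{-\theta}\sum_j1_{I_j}\phi_j$, where the $I_j$ partition $I$ into at most $n$ half-open intervals and $\|\phi_j\|_{L^2}\le1$. The norm $\|f\|_{X(I)}$ is the infimum of $\sum|c_i|$ over all representations $f=\sum c_ia_i$ with atoms $a_i$.
\end{definition}

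This norm dominates the $L^\infty L^2$ norm and equals it on constants. It decreases under restriction, and extension by zero increases it by at most a factor $3$. Testing on atoms also shows that the norms of the increments of $f$ over $n$ disjoint intervals sum to at most $2n^{1-\theta}\|f\|_X$.

\begin{lem}\label{Xlem}
(a) Let $D$ be continuous from $\overline I$ to $L^2$, with $D(t_0)=0$. Suppose that the norms of its increments over any $n$ disjoint intervals sum to at most $A_n$. Then $\|D\|_{X(I)}\lesssim\sum_{n\ \mathrm{dyadic}}n^{\theta-1}A_n$.

(b) If $\|f\|_{X(I)}\le1$ and $m\ge1$, then $I$ splits into $O(m)$ intervals $J$ on each of which $f$ differs from a constant by $O(m^{-\theta})$ in $X(J)$.
\end{lem}

\begin{proof}
(a) Stop each time $D$ has moved a distance $2A_n/n$. This gives a step function $D_n$ with at most $n$ steps which is within $2A_n/n$ of $D$. Now write $D=\sum(D_{2n}-D_n)$, noting that $D_1=0$.

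(b) Write $f=\sum c_ia_i$ with $\sum|c_i|\le2$, and let $n_i$ be the parameter of $a_i$. Place a mass $|c_i|/n_i$ at each jump of $a_i$. Split $I$ into $O(m)$ intervals whose interiors have mass at most $1/m$. If $a_i$ has $j_i$ jumps in the interior of $J$, it is constant on $J$ when $j_i=0$. Otherwise its $X(J)$ norm is at most $(2j_i/n_i)^\theta$. H\"older's inequality gives $\sum|c_i|(j_i/n_i)^\theta\lesssim m^{-\theta}$.
\end{proof}

The next lemma reduces estimates in $X$ to estimates for free waves. Let $\Gamma(t)$ be a bounded, weakly continuous family of real trilinear forms on $L^2$, and let $\T_J=\int_J\Gamma(t)\,dt$. We say that $\T$ has \emph{growth $\alpha$ in the third slot with constant $C$} on $I$ if
\[ \sum_{j=1}^n|\T_{I_j}(f_1,f_2,h_j)|\le Cn^\alpha\|f_1\|_{L^2}\|f_2\|_{L^2}\max_j\|h_j\|_{L^2} \]
for all disjoint intervals $I_j\subset I$. The other slots are treated in the same way.

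\begin{lem}\label{transfer}
Define $D$ by $\lb D(t),h\rb=\int_{t_0}^t\Gamma(t')(f(t'),g(t'),h)\,dt'$. Suppose that $\T$ has growth $\frac12-\delta$ in the slot of $h$ and growth $\frac12+\frac\delta4$ in the other two, all with constant $C$. Then $\|D\|_X\lesssim C\|f\|_X\|g\|_X$. If $f$ is constant, the conclusion needs only the hypotheses on the slots of $g$ and $h$, for this $f$.
\end{lem}

\begin{proof}
Take $C=1$. Let $f,g$ be step functions bounded by $1$. Say that one has $n_1$ steps and the other has $n_2\le n_1$ steps. We estimate the numbers $A_n$ of Lemma \ref{Xlem}(a) by duality, using a test function with $n$ steps.

If $n\ge n_1$, apply the hypothesis on each of the $O(n_1)$ intervals where $f$ and $g$ are both constant. H\"older's inequality gives $A_n\lesssim n_1^{1/2+\delta}n^{1/2-\delta}$. If $n\le n_1$, use the $O(n+n_2)$ intervals where the test function and the coarser of $f,g$ are both constant. This gives $A_n\lesssim(n+n_2)^{1/2-\delta/4}n_1^{1/2+\delta/4}$. Hence $\sum n^{\theta-1}A_n\lesssim(n_1n_2)^\theta$, and we may sum over atoms.
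\end{proof}

\section{Statement of Results}\label{statements}

The main theorem applies to all small weak solutions, however they were constructed.

\begin{thm}\label{main}
There is $\rho_0>0$ with the following property. Let $u$ be a weak solution of \eqref{eq:KP} with $\rho=\|u\|_{L^\infty(\R;E)}\le\rho_0$. Then there are $\phi_\pm\in E$ such that
\[ \lim_{t\to\pm\infty}\|u(t)-S(t)\phi_\pm\|_{E^s}=0\qquad\text{for all }0\le s<1, \]
and $S(-t)u(t)\rightharpoonup\phi_\pm$ weakly in $E$. Moreover, $\sup_t\|u(t)-S(t)u(0)\|_{L^2}\lesssim\rho^{6/5}$.
\end{thm}

The conservation laws supply the smallness hypothesis.

\begin{cor}\label{cor}
Let $u_0\in E$ be real, with $\|u_0\|_{L^2}\|u_0\|_{\dot E}$ below an absolute constant. Then \eqref{eq:KP} has a global weak solution which scatters in both time directions in $E^s$, $0\le s<1$. Every solution in $C(\R;E)$ with this datum which conserves $M$ and $H$ scatters in the same sense.
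\end{cor}

The range of $s$ includes $L^2$ and the scaling exponent $s=\frac12$. We do not prove convergence in the norm of $E$ itself. We also do not address uniqueness of weak solutions, which the theorem does not require.

The proof uses two bilinear estimates, both uniform in the interval $I$. The first is the smoothing estimate. Since $B_I$ contains a full derivative, the factor $K^{1/2}$ below represents a gain of half a derivative. Scaling shows that no smaller power is possible.

\begin{prop}\label{propA}
For all dyadic $K\ge1$,
\begin{equation}\label{eq:A1}
\|P_KB_I(f,g)\|_{X(I)}\lesssim K^{1/2}\|f\|_{X(I)}\|g\|_{X(I)} .
\end{equation}
If $f=P_{K_*}f$ with $K_*\ge8K$, then $K^{1/2}$ may be replaced by $K^{0.99}K_*^{-0.49}$.
\end{prop}

The second estimate removes the remaining half derivative when one factor is a free wave of finite energy. The price is a subdivision of the time axis.

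\begin{prop}\label{propB}
Let $\phi\in E$ and $K\ge1$. Then $\R$ splits into $O(K^{6/5})$ intervals, depending on $\phi$ and $K$, such that
\[ \|P_KB_I(\phi,g)\|_{X(I)}\lesssim\|\phi\|_E\|g\|_{X(I)} \]
for every $g$, whenever $I$ is contained in one of them.
\end{prop}

\section{Proof of Theorem \ref{main} \& Corollary \ref{cor}}\label{scatProof}

The equation is invariant under $(t,x)\mapsto(-t,-x)$, so we consider positive times only. Let $f$ be the profile of $u$, and write $f_K=P_Kf$. Then $\|f_K(t)\|_{L^2}\le4\rho K^{-1}$ for all $t$.

Fix $T_0<\infty$. Call $I\subset[0,T_0)$ \emph{$K$-admissible} if $\|f_K\|_{X(I)}\le5\rho K^{-1}$. By Duhamel's formula, this holds as soon as
\begin{equation}\label{eq:adm}
\|P_KB_I(f,f)\|_{X(I)}\le\rho K^{-1}.
\end{equation}
Let $\mathcal P_K$ be a partition of $[0,T_0)$ into the least possible number $n_K$ of $K$-admissible intervals. Put
\[ A=\sup_KK^{-12/5}n_K . \]
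We will bound $A$ independently of $T_0$.

First we check that $A$ is finite. With $u_{lo}=P_{\le K/4}u$ and $u_{hi}=u-u_{lo}$, we have $P_K(u^2)=P_K(u_{hi}^2+2u_{hi}u_{lo})$. By \eqref{eq:bern},
\[ \|u_{hi}^2+2u_{hi}u_{lo}\|_{L^{3/2}}\lesssim\|u_{hi}\|_{L^3}^2+\|u_{hi}\|_{L^2}\|u_{lo}\|_{L^6}\lesssim\rho^2K^{-1/3}. \]
The dual of \eqref{eq:str} with $(q,r)=(4,3)$ shows that $P_KB_I(f,f)$ satisfies Lemma \ref{Xlem}(a) with $A_n\lesssim\rho^2n^{1/4}(K|I|)^{3/4}$. Thus \eqref{eq:adm} holds if $|I|\le K^{-7/3}$ and $\rho$ is small. Since $\frac73<\frac{12}5$, we get $A<\infty$.

Next we build a better partition. Put $f_{mid}=\sum_{K/2\le K'\le4K}f_{K'}$. Considering the Fourier supports gives
\begin{equation}\label{eq:dec}
P_KB_I(f,f)=\sum_{K'\le4K}c_{K'}P_KB_I(f_{K'},f_{mid})+\sum_{K_*\ge8K}P_KB_I(f_{K_*},f_{K_*}+2f_{K_*/2}),
\end{equation}
with $c_{K'}\in\{1,2\}$. Let $m$ be a large integer. We introduce three families of division points.

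\case{Comparable and lower frequencies.} For $K'\le4K$, keep every $m$-th point of $\mathcal P_{K'}$, and call the resulting partition $\mathcal P'_{K'}$. On each of its intervals,
\[ \|f_{K'}\|_X\lesssim m\rho/K'. \]
In all, this uses $O(AK^{12/5}/m)$ points. On an interval which contains none of them in its interior, \eqref{eq:A1} bounds the terms of \eqref{eq:dec} with $K^{1/2}<K'\le4K$ by $O(m^2\rho^2K^{-1})$ in total.

\case{Very low frequencies.} Let $f_{lo}=\sum_{K'\le K^{1/2}}c_{K'}f_{K'}$. For each $K'\le K^{1/2}$, apply Lemma \ref{Xlem}(b) with parameter $K/K'^2$ on every interval of $\mathcal P'_{K'}$. The common refinement of these partitions has
\[ \lesssim\sum_{K'\le K^{1/2}}\Big(1+\frac{AK'^{12/5}}m\Big)\frac K{K'^2}\lesssim K+\frac{AK^{6/5}}m \]
intervals. On each of them, let $\phi$ be the value of $f_{lo}$ at the left endpoint. Then $\|\phi\|_E\lesssim\rho$. Because $\theta>\frac12$,
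\[ \|f_{lo}-\phi\|_X\lesssim\sum_{K'\le K^{1/2}}\frac{m\rho}{K'}\Big(\frac{K'^2}K\Big)^\theta\lesssim m\rho K^{-1/2}. \]
Subdivide once more, using Proposition \ref{propB} for this $\phi$. We have now used $O(K^{11/5}+AK^{12/5}/m)$ points. Proposition \ref{propB} for $\phi$ and \eqref{eq:A1} for $f_{lo}-\phi$ bound $P_KB_I(f_{lo},f_{mid})$ by $O(m^2\rho^2K^{-1})$.

\case{High frequencies.} For $K_*\ge8K$, keep every $\lceil m(K_*/K)^{2.45}\rceil$-th point of the common refinement of $\mathcal P_{K_*}$ and $\mathcal P_{K_*/2}$. This uses $O(AK^{12/5}m^{-1}(K/K_*)^{0.05})$ points, which is summable in $K_*$. An interval between kept points is a union of $O(m(K_*/K)^{2.45})$ intervals which are admissible for both $K_*$ and $K_*/2$. Apply the second part of Proposition \ref{propA} on each of them and add. The last sum in \eqref{eq:dec} is then bounded by
\[ \sum_{K_*\ge8K}m\Big(\frac{K_*}K\Big)^{2.45}K^{0.99}K_*^{-0.49}\rho^2K_*^{-2}\lesssim m\rho^2K^{-3/2}. \]

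\medskip
On the partition formed by all these points, the left side of \eqref{eq:adm} is $O(m^2\rho^2K^{-1})$. If $m^2\rho$ is small, its intervals are therefore $K$-admissible, and
\[ n_K\lesssim K^{11/5}+AK^{12/5}/m . \]
Hence $A\le C+CA/m$. Fix $m\ge2C$, and then take $\rho_0$ small. We conclude that $A\le2C$ for every $T_0$.

It follows that $\|f_K\|_{X([0,T_0))}\lesssim\rho K^{7/5}$ uniformly in $T_0$. The increments of $f_K$ over any $n$ disjoint intervals in $[0,\infty)$ then sum to $O_K(n^{1-\theta})$. So $f_K$ cannot have infinitely many disjoint increments of a fixed size, and $f_K(t)$ converges in $L^2$ as $t\to\infty$. Since $f$ is bounded in $E$, it converges in $L^2$, in $E^s$ for $s<1$ by interpolation, and weakly in $E$.

Finally, use \eqref{eq:dec} on $I=[0,T_0)$. Estimate the first sum by \eqref{eq:A1}. Estimate the second as above, with $O(K_*^{12/5})$ intervals for each $K_*$. This gives $\|f_K(t)-f_K(0)\|_{L^2}\lesssim\rho^2K^4$. Use this bound for $K\le\rho^{-1/5}$, and use \eqref{eq:bern} for larger $K$. The last assertion of Theorem \ref{main} follows. \qed

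\medskip
To prove Corollary \ref{cor}, rescale so that $\|u_0\|_E$ is small. We have $M+2H=\|u\|_E^2+O(\|u\|_E^3)$. A continuity argument therefore gives $\sup_t\|u(t)\|_E\lesssim\|u_0\|_E$ for a solution in $C(\R;E)$ which conserves $M$ and $H$, and Theorem \ref{main} applies.

For existence, let $\Pi_n$ be the projection to $|\xi|+|v|\le n$. Replace $u_0$ by $\Pi_nu_0$ and $(u^2)_x$ by $\Pi_n(u^2)_x$. The result is an ordinary differential equation in $\Pi_nL^2$ which conserves $M$ and $H$. Its solutions are global and obey the same bound in $E$. For each $K$, the projections $P_K$ of their profiles are uniformly Lipschitz in $L^2$. A subsequence thus converges weakly in $E$ at every time, and hence strongly in $L^2_{loc}$ by \eqref{eq:bern}. The squares are bounded in $L^{3/2}$, so the limit is a weak solution. Theorem \ref{main} applies to it. \qed

\section{Proof of a Trilinear Restriction Estimate}\label{restProof}

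The notation of this section is local to it. Let $\Sigma_i=\{F_i=0\}\subset\R^4$, $i=1,2,3$, and let $\zeta^i\in\Sigma_i$ be points with $\zeta^i_4=0$. Assume that $F_i$ is even in $\zeta_4$, and that its derivatives of orders $1$ to $100$ are bounded on a ball of fixed radius about $\zeta^i$. Assume also
\begin{equation}\label{eq:hyp}
\big|\det\big(\partial_jF_i(\zeta^i)\big)_{i,j\le3}\big|\gtrsim1,\qquad|\partial_4^2F_i(\zeta^i)|\gtrsim1 .
\end{equation}
Given $0<\lambda\le1$, tile $\R^4$ by boxes $B$ of dimensions $\lambda^{-2}\times\lambda^{-2}\times\lambda^{-2}\times\lambda^{-1}$.

\begin{prop}\label{rest}
There are $p<1$ and $c>0$, depending only on the constants above, with the following property. Let $g_i\in L^2(\Sigma_i)$ be supported where $|\zeta-\zeta^i|\le c$ and $|\zeta_4|\le\lambda$. Put $U_i=\int e^{ix\cdot\zeta}g_i\,d\sigma$ and $\m_i(B)=\lambda^2\|U_i\|_{L^2(B)}^2$. Then, uniformly in $\lambda$,
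\[ \sum_B\prod_{i=1}^3\m_i(B)^{p/2}\lesssim\prod_{i=1}^3\|g_i\|_{L^2}^p . \]
\end{prop}

For $\lambda=1$, estimates of this kind with a sharp range of $p$ are proved in \cite{Be}; see also \cite{BC}. We need only some $p<1$, but we need it uniformly in $\lambda$, so we give a proof. It combines the induction on scales of \cite{BCT,G}, the broad-narrow dichotomy of \cite{BG}, and the removal argument of \cite{T}.

Each function in the estimates of this section may be translated separately. Consequently, $L^2$ norms on cubes or boxes may always be replaced by $L^2$ norms with rapidly decaying adapted weights. For a cube $Q$ of side $K$, let $\chi_Q$ be an adapted Schwartz function with $|\chi_Q|\ge1$ on $Q$ and with spectrum in the ball of radius $1/(10K)$.

For $J\subset\{1,2,3,4\}$, call a set \emph{$(J,\beta,R)$-flat} if any two of its points satisfy
\[ |z_{J^c}-z'_{J^c}|\le\beta|z_J-z'_J|+1/R . \]

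\begin{lem}\label{flat}
Fix finitely many sets $J_i$ and exponents $p_i\in(0,1]$ with $\sum_{i:\,j\in J_i}p_i\ge1$ for each $j$. Put $d_i=4-|J_i|$. For each $\epsilon>0$ there is $\beta>0$ such that, if $u_i$ has $(J_i,\beta,R)$-flat spectrum, then
\[ \sum_Q\prod_i\big(K^{-d_i}\|u_i\|_{L^2(Q)}^2\big)^{p_i}\lesssim\lb R/K\rb^\epsilon\prod_i\big(R^{-d_i}\|u_i\|_{L^2}^2\big)^{p_i}. \]
The sum runs over a grid of cubes of any side $K$.
\end{lem}

\begin{proof}
The case $R\le K$ follows from $\sum p_i\ge1$. Next let $K=1$ and $R=1/\beta$. Split $u_i=\sum_\tau u_{i,\tau}$ according to unit cubes $\tau$ in the frequency variables $z_{J_i}$. The functions $\chi_Qu_{i,\tau}$ are almost orthogonal. The spectrum of $u_{i,\tau}$ has diameter $O(\beta)$ in the other $d_i$ variables. Bernstein's inequality in those variables gives, for the cube $Q$ centered at $a\in\Z^4$,
\[ \|\chi_Qu_i\|_{L^2}^2\lesssim\beta^{d_i}G_i(a_{J_i}),\qquad\text{where }\sum G_i\lesssim\|u_i\|_{L^2}^2 . \]
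Summing in one coordinate at a time with H\"older's inequality gives Finner's inequality \cite{F},
\[ \sum_a\prod_iG_i(a_{J_i})^{p_i}\le\prod_i\Big(\sum G_i\Big)^{p_i}. \]
This proves the claim for $R/K=1/\beta$, with $\|\chi_Qu_i\|_{L^2}$ on the left and with a constant $C_0$ independent of $\beta$. The spectrum of $\chi_Qu_i$ is $(J_i,\beta,K)$-flat. So the estimate can be rescaled and iterated, giving $C_0^j$ when $R/K=\beta^{-j}$. Choose an integer $1/\beta$ with $\beta^{-\epsilon}\ge C_0$. In the general case, decrease $R$ until $R/K$ is a power of $1/\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rest}]
After translations and a linear change of the first three variables, $\Sigma_i$ is a graph $\zeta_i=\psi_i$ over the other variables. Here $\psi_i$ is even in $\zeta_4$, vanishes with its gradient at $0$, and satisfies $|\partial_4^2\psi_i(0)|\gtrsim1$. Replacing $\lambda$ by $\min(1,\lambda/c)$, we may assume $|\zeta_4|\le c\lambda$ on the supports.

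Rescale by $z=(\zeta_1/\lambda^2,\zeta_2/\lambda^2,\zeta_3/\lambda^2,\zeta_4/\lambda)$, preserving the norms of the densities. The boxes become unit cubes $q$, and $\m_i$ becomes $\|U_i\|_{L^2(q)}^2$. The surfaces become graphs $z_i=\varphi_i$. By evenness, $|\nabla\varphi_i|\lesssim c$, and the normal $\mathbf n_i=e_i-\nabla\varphi_i$ is a uniformly Lipschitz function of the bounded variable
\[ w=(\lambda^2z_1,\lambda^2z_2,\lambda^2z_3,z_4). \]
An absolute $\epsilon>0$ will be fixed at the end. We take $c$ much smaller than the corresponding $\beta$ of Lemma \ref{flat}.

\case{A local estimate.} Let $R\ge1$. Let $u_i$ have spectrum within $1/R$ of the $i$-th surface piece, with $\|u_i\|_{L^2}^2\le R$. Then $\|u_i\|_{L^2(q)}\lesssim1$ by Bernstein's inequality in $x_i$. Let $\mathcal X$ be the set of unit cubes on which $\|u_i\|_{L^2(q)}\approx\alpha_i$ for each $i$, and put $\alpha=\alpha_1\alpha_2\alpha_3$. We claim that
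\begin{equation}\label{eq:level}
\alpha\,\#\mathcal X\lesssim R^\epsilon\alpha^{\delta_0}
\end{equation}
for an absolute $\delta_0>0$.

By symmetry assume that $\alpha_1$ is the largest. Let $K\approx\alpha^{-a}$ be an integer, where $a>0$ is a small absolute constant. If $K$ is bounded, apply Lemma \ref{flat} with $J_i=\{i\}^c$ and $p_i=\frac12$. If $K>R$, use $\alpha^{2/3}\#\mathcal X\le\alpha_1^2\#\mathcal X\lesssim R<K$. So assume $1\ll K\le R$.

Divide frequency space into caps $\tau$, each of which is a cube of side $1/K$ in the variable $w$. There are $O(K^4)$ relevant caps. On each of them the normal equals a fixed vector $\mathbf n_i(\tau)$ up to $O(1/K)$. Let $Q$ be a $K$-cube which contains a cube of $\mathcal X$, and put $V_i=\chi_Qu_i$. Call $\tau$ \emph{significant} for $V_i$ if the part of $V_i$ with spectrum in $\tau$ has $L^2$ norm at least $K^{-10}\alpha_i$. The other caps contribute $O(K^{-8}\alpha_i)$ in total, so each $V_i$ has a significant cap $\tau_i$. Let $\nu=e_4+O(c)$ be the unit vector orthogonal to the three vectors $\mathbf n_i(\tau_i)$. Call $Q$ \emph{broad} if $V_1$ has a significant cap $\tau$ with $|\mathbf n_1(\tau)\cdot\nu|\ge K^{-1/2}$. Otherwise call it \emph{narrow}.

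To count broad cubes, fix the four caps $\tau_1,\tau_2,\tau_3,\tau$, for which there are $K^{O(1)}$ choices. Use their four normals as coordinate functionals. This change of variables has distortion $O(K^{1/2})$. It makes the surfaces over the tripled caps flat, with $J_j=\{j\}^c$ and slope $O(K^{-1/2})$. Apply Lemma \ref{flat} with four exponents $\frac13$ to the parts of the $u_i$ with spectrum in these tripled caps. Changing variables and grids costs $K^{O(1)}$, so
\[ \#\{Q\text{ broad}\}\,(\alpha_1\alpha)^{2/3}\lesssim K^{O(1)}R^\epsilon . \]
Since $\alpha_1\ge\alpha^{1/3}$, broad cubes contribute $K^{O(1)}R^\epsilon\alpha^{1/9}$ to \eqref{eq:level}.

If $Q$ is narrow, discard the insignificant part of $V_1$. This preserves $\|V_1\|_{L^2(q)}\gtrsim\alpha_1$ for the cubes $q\subset Q$ of $\mathcal X$. The remaining spectrum lies where $G=\mathbf n_1\cdot\nu$ is $O(K^{-1/2})$. Split it into $O(K^{1/2})$ sets on which $G$ varies by $1/K$. As a function of $(w_2,w_3,w_4)$, the function $G$ has derivative $-\partial_4^2\psi_1(0)+O(c)$ in $w_4$. By evenness, its other derivatives are $O(c)$. Hence each set is $(\{2,3\},O(c),K/C)$-flat.

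Apply Lemma \ref{flat} on unit cubes, with $J_1=\{2,3\}$, $J_2=\{1,3,4\}$, $J_3=\{1,2,4\}$, and exponents $\frac12$. Here $d_1=2$, which gains $K^{-1/2}$. Summing the orthogonal pieces of $V_1$ loses $K^{1/4}$. Thus
\[ \alpha\,\#\{q\in\mathcal X:q\subset Q\}\lesssim K^{\epsilon-1/4}\prod_iK^{-1/2}\|\chi_Qu_i\|_{L^2}. \]
Summing over $Q$ by Lemma \ref{flat} gives $R^\epsilon K^{-1/4}$. This proves \eqref{eq:level} if $a$ is small.

Sum \eqref{eq:level} over dyadic $\alpha_i\lesssim1$. With $p_0=\max(\frac23,1-\frac{\delta_0}2)$, we obtain by homogeneity
\begin{equation}\label{eq:local}
\sum_q\prod_i\|u_i\|_{L^2(q)}^{p_0}\lesssim R^\epsilon\prod_i\big(R^{-1/2}\|u_i\|_{L^2}\big)^{p_0}.
\end{equation}

\case{Removing the loss.} Let $\mathcal E_i$ be the rescaled extension operator, with a smooth cutoff in $w$. For unit cubes $q,q'$ at distance $d$, we have
\begin{equation}\label{eq:off}
\|1_q\mathcal E_i\mathcal E_i^*1_{q'}\|_{L^2\to L^2}\lesssim\lb d\rb^{-1/2}.
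\end{equation}
To see this, let $x'$ denote the two variables other than $x_i$ and $x_4$. If the separation in $x'$ is at least $d/10\gg1$, integration by parts bounds the kernel by $\lambda^{-4}(\lambda^{-2}d)^{-2}=d^{-2}$. Otherwise, use Plancherel's theorem in $x'$ and van der Corput's lemma in $z_4$.

Normalize $\|g_i\|_{L^2}=1$, and consider $n\ge2$ unit cubes on which $\prod\|U_i\|_{L^2(q)}\ge\alpha$. We use the covering lemma in \cite[Section 3]{T}. It states that, given $C$ and $m$, these cubes are covered by $O(mn^{1/m})$ families of the following kind. A family consists of some number $n'$ of cubes $Q$ of a common side $R\lesssim n^{O_{C,m}(1)}$, with mutual distances at least $(n'R)^C$.

Take $C$ to be a large absolute constant. For one family, Schur's test gives $\sum_QR^{-1}\|\chi_QU_i\|_{L^2}^2\lesssim1$. Here we use Plancherel's theorem for the diagonal terms and \eqref{eq:off} for the others. Apply \eqref{eq:local} to the functions $\chi_QU_i$ and sum, using $3p_0\ge2$. This yields
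\[ n\alpha^{p_0}\lesssim_m n^{1/m+\epsilon O_m(1)} . \]
Choose $m$ large and then $\epsilon$ small. Then $n\lesssim\alpha^{-p_1}$ for some $p_1<1$, and the proposition holds for any $p\in(p_1,1)$.
\end{proof}

\section{Proof of Proposition \ref{propA}}\label{AProof}

Pair $B_I$ with a test function, to which we transfer $P_K\partial_x$. Of three $x$-frequencies with sum zero, two have the same sign. After conjugating, relabeling, and decomposing dyadically, we are left with the forms
\[ \T_J(f_1,f_2,f_3)=\int_J\int_{\R^3}S(t)f_1\;S(t)f_2\;\overline{S(t)f_3}, \]
in which $k_3=k_1+k_2$, $0<\xi_1<2N$, and $N\le\xi_2<2N$. The test function may occupy any slot. The slope $v_3$ is a convex combination of $v_1$ and $v_2$. The resonance function is
\begin{equation}\label{eq:Phi}
\Phi=\omega(k_3)-\omega(k_1)-\omega(k_2)=\frac{\xi_1\xi_2}{\xi_3}\big(3\xi_3^2-|v_1-v_2|^2\big).
\end{equation}

\begin{prop}\label{dyadic}
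Let $R\ge1$. Suppose that $\max(N,|v_1-v_2|)\gtrsim RN$ for all interacting frequencies. There is an absolute $\delta>0$ such that the following hold on $\R$.

(i) $\T$ has growth $\frac12-\delta$ in slots $2$ and $3$, with constant $O((NR)^{-1/2})$. For every $\epsilon>0$, it has growth $\frac12+\epsilon$ in slot $1$, with constant $O_\epsilon((NR)^{-1/2})$.

(ii) If $\xi_1\approx\mu$, then $\T$ has growth $\frac12-\delta$ in slot $1$, with constant $O((NR)^{-1/2}(N/\mu)^{0.01})$.
\end{prop}

Assume this for the moment. Let $\nu\lesssim\min(K,N)$ be the dyadic size of the $x$-frequency of the test function. In slots $2$ and $3$ we have $\nu\approx N$. By Lemma \ref{transfer}, the corresponding piece of $P_KB_I$ is bounded on $X\times X$ with norm
\begin{equation}\label{eq:piece}
\lesssim\nu^{0.99}N^{-0.49}R^{-1/2}.
\end{equation}
Summing with $R=1$ gives \eqref{eq:A1}.

Now let $f=P_{K_*}f$ with $K_*\ge8K$. Then $N\lesssim K_*$. The slope of the test function is $O(K^2/\nu)$, so
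\[ K_*^2\lesssim N^2+N|v_1-v_2|+NK^2/\nu . \]
If $\nu\gg N(K/K_*)^2$, we may therefore take $R\approx(K_*/N)^2$. These pieces sum to $O(K^{0.99}K_*^{-0.49})$. The remaining pieces sum to at most a constant times $\sum_{N\lesssim K_*}N^{1/2}(K/K_*)^{1.98}$, which is smaller. This proves Proposition \ref{propA}.

It remains to prove Proposition \ref{dyadic}. By scaling we take $N=1$, and from now on $\mu\le1$ is dyadic and $\mu\le\xi_1<2\mu$. By density we may assume that the spectra are compact. We first adapt Proposition \ref{rest} to this setting.

Let $k_1^0=(\xi_1^0,0,0)$ and $k_2^0=(\xi_2^0,w\xi_2^0,0)$, where $\xi_1^0\approx\mu$, $\xi_2^0\approx1$, and $w\approx1$. Put $k_3^0=k_1^0+k_2^0$ and $\mathbf g=\nabla\omega(k_2^0)$. Let $c>0$ be a small absolute constant. We call $(f_1,f_2,f_3)$ an \emph{$(\ell,\lambda)$-block} if, after a Galilean transformation and a rotation in $y$, the following two conditions hold.
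\begin{itemize}
\item The spectrum of $f_i$ lies in $|k-k_i^0|\lesssim c\mu$, $|\eta''|\lesssim\lambda\mu$.
\item On the spectrum of $f_1$, the function $\omega(k)-\mathbf g\cdot k$ varies by $O(\ell\mu^2)$, where $\ell\ge1$.
\end{itemize}
For a block we use the coordinates
\[ T=\mu^2t,\qquad (Y_0,Y_1,Y_2)=\mu\big((x,y)+t\mathbf g\big), \]
whose dual variables are $s=\mu^{-2}(\tau-\mathbf g\cdot k)$ and $\kappa=(\kappa_0,\kappa_1,\kappa_2)=k/\mu$. We normalize
\[ U_1=\mu^{-2}S(t)f_1,\qquad U_i=\mu^{-3/2}S(t)f_i\quad(i=2,3). \]
Then $\int|\prod S(t)f_i|\,dt\,dx\,dy=\int|U_1U_2U_3|\,dT\,dY$. The boxes $B$ have their short side in the direction $Y_2$.

\begin{lem}\label{block}
For an $(\ell,\lambda)$-block,
\begin{equation}\label{eq:block}
\sum_B\prod_i\m_i(B)^{p/2}\lesssim\ell\prod_i\|f_i\|_{L^2}^p,\qquad\int|U_1U_2U_3|^p\,dT\,dY\lesssim\ell\prod_i\|f_i\|_{L^2}^p .
\end{equation}
\end{lem}

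\begin{proof}
The spectra of the $U_i$ lie on the zero sets of
\[ F_1=\mu s+\mathbf g\cdot\kappa-\mu^{-1}\omega(\mu\kappa),\qquad F_2=F_3=s+\mu^{-1}\mathbf g\cdot\kappa-\mu^{-2}\omega(\mu\kappa), \]
near $\kappa=k_i^0/\mu$. These functions are even in $\kappa_2$, have bounded derivatives, and satisfy $|\partial_{\kappa_2}^2F_i|\approx1$. At the base points, the determinant in \eqref{eq:hyp}, taken in the variables $(s,\kappa_0,\kappa_1)$, has absolute value
\[ \mu^{-1}\big|(\nabla\omega(k_2^0)-\nabla\omega(k_1^0))\wedge(\nabla\omega(k_3^0)-\nabla\omega(k_2^0))\big|=\frac{2w\xi_1^0\xi_2^0}\mu\Big(9+\frac{w^2}{(\xi_3^0)^2}\Big)\approx1 . \]
Surface measure is comparable to $\mu^{-1}d\kappa$ on the first surface and to $d\kappa$ on the other two. So the density of $U_i$ has norm comparable to $\|f_i\|_{L^2}$.

Split $f_1$ into $O(\ell)$ pieces on which $s$ varies by at most $c$. Since $|\partial_{\kappa_1}F_1|\approx1$, each piece lies within $O(c)$ of a point of the surface with $\kappa_2=0$. The gradients of the $F_i$ do not depend on $s$, so \eqref{eq:hyp} holds at that point. Proposition \ref{rest} now gives the first estimate. The second follows from the case $\lambda=1$, because each piece has spectrum in a unit ball and is therefore bounded by its weighted local $L^2$ norms.
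\end{proof}

We now decompose according to the size of $\Phi$. Let $L=2^{-10}\mu^2\ell$, where $\ell=1,2,4,\dots$. Insert a smooth partition of unity $\chi_L(\Phi)$, supported in $|\Phi|\le2L$, and also in $|\Phi|\ge L/2$ when $\ell>1$. Writing $\chi_L$ as a Fourier integral shows that the resulting form $\T_J^{\mu,\ell}$ is an average of the forms $\T_{J+\sigma}$. The weight decays rapidly for $|\sigma|\gg1/L$. Put
\[ R_\ell=\max(1,\ell\mu)^{1/2}. \]
By \eqref{eq:Phi}, $\max(1,|v_1-v_2|)\approx R_\ell$ on the support of $\T^{\mu,\ell}$. So only pieces with $R_\ell\gtrsim R$ occur.

Let $W_i$ denote $\sum_{j\le n}|\T_{I_j}^{\mu,\ell}|$, with functions $h_j$ in slot $i$ and all functions of norm at most $1$. Let $G(t)$ be the profile of the product of the other two waves, restricted to the frequencies of slot $i$. The time frequency of $G$ is $\pm\Phi$. Let $G_L$ be its part cut off by $\chi_L$. For $\ell>1$ we have
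\begin{equation}\label{eq:mod}
W_i\lesssim(n/L)^{1-1/q}\|G_L\|_{L^q_tL^2},\qquad1\le q\le2 .
\end{equation}
Indeed, project the functions $1_{I_j}$ to time frequencies of size $L$. The sum of the absolute values of these projections is $O(1)$ in $L^\infty$ and $O(n/L)$ in $L^1$.

\case{CASE 1. Near resonance: $\ell\le1/\mu$.}
Here $1\le|v_1-v_2|\le7$. Divide $\{1\le\xi<2\}$ into cells $Q$ which are cubes of side $c\mu$ in the variables $(\xi,v)$. Let $k_Q$ be the center of $Q$. If $k_2\in Q$, then $k_3$ lies within $O(\mu)$ of $Q$ in these variables. Taylor's formula gives
\begin{equation}\label{eq:taylor}
-\Phi+O(\mu^2)=\omega(k_1)-\nabla\omega(k_Q)\cdot k_1=\xi_1\big(\xi_1^2-3\xi_Q^2+|v_1-v_Q|^2\big).
\end{equation}
Hence $k_1$ belongs to
\[ Z_Q=\Big\{\mu\le\xi_1<2\mu,\ \ \tfrac12\le|v_1-v_Q|\le8,\ \ \big|\xi_1^2-3\xi_Q^2+|v_1-v_Q|^2\big|\lesssim\ell\mu\Big\}, \]
a set of measure $O(\ell\mu^4)$. Cut $Z_Q$ into $O(1)$ angular and radial pieces $Z$, on which $v_1$ varies by at most $c$ and $\xi_1$ by at most $c\mu$. Restrict $\hat f_1$ to $Z$, $\hat f_2$ to $Q$, and $\hat f_3$ to $Q+Z$. This produces $(\ell,1)$-blocks, and the sets $Q+Z$ have bounded overlap.

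To sum the blocks, we show that a fixed $f_1$ is concentrated on few of the sets $Z_Q$. Put $\gamma_Q(f_1)=\mu^{-2}\int_{Z_Q}|\hat f_1|$. Then $\|U_1\|_{L^\infty}\lesssim\gamma_Q\lesssim\ell^{1/2}$. We claim that, for an absolute $b_0$,
\begin{equation}\label{eq:count}
\Big(\sum_Q\gamma_Q^{b_0}\Big)^{1/b_0}\lesssim\ell^C .
\end{equation}
Let $Q,Q'$ be at distance $d$ in the variables $(\xi,v)$. For fixed $\xi_1$, the defining functions of the two annuli differ by $a_0+a_1\cdot(v_1-v_Q)$, with $|a_0|+|a_1|\gtrsim d$. On a circle of radius about $1$ centered at $v_Q$, this is $O(\ell\mu)$ only on a set of measure $O((\ell\mu/d)^{1/2})$. Thus
\[ \mu^{-4}|Z_Q\cap Z_{Q'}|\lesssim\ell^{3/2}(\mu/d)^{1/2}. \]
Among the cells with $\gamma_Q\ge\alpha$, choose a maximal family which is $C\ell^3\alpha^{-4}\mu$-separated. If it has $m$ elements, then
\[ m^2\alpha^2\le\Big\|\mu^{-2}\sum1_{Z_Q}\Big\|_{L^2}^2\le C\ell m+\tfrac12m^2\alpha^2 . \]
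So $m\lesssim\ell\alpha^{-2}$, and there are $O((\ell/\alpha)^C)$ such cells in all. This gives \eqref{eq:count}.

We will also need a gain which allows us to sum in $\mu$. Say that $f$ has \emph{type $j$} if $|\hat f|\le2^{-j/2}$ and $\hat f$ is supported on a set of measure at most $2^j$. Every $f\in L^2$ can be written as $\sum_ja_jf^j$, with $f^j$ of type $j$ and $\sum a_j^2\lesssim\|f\|_{L^2}^2$; see \cite[Lemma 5.1]{KT}. For $f$ of type $j$, put
\[ e(f)=\min(2^j\mu^{-3},\,2^{-j}\mu^3). \]
For a general $f$ of norm at most $1$, put $e(f)=1$. Let $f_Q$ be the part of $f$ which occurs in slot $2$ or $3$ of a block, and let
\[ y_Q=\|f_Q\|_{L^2}^p\big(\mu^{-3/2}\|\hat f_Q\|_{L^1}\big)^{1-p}\lesssim\|f_Q\|_{L^2}. \]
For type $j$ we have both $\|f_Q\|_{L^2}^2\lesssim2^{-j}\mu^3$ and $\|\hat f_Q\|_{L^1}^2\le2^j$. Take $b$ large, and put $\frac1r=\frac12-\frac1b$, so that $\frac p2\le\frac1r$. Interpolating between square summability and the supremum bound gives
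\[ \Big(\sum y_Q^r\Big)^{1/r}\lesssim e(f)^{(1-p)/b}. \]

Suppose that the functions $h_j$ occupy slot $3$; slot $2$ is identical. On a block, let $U_{3,j}$ be the corresponding normalized waves. Then
\[ \sum_j1_{I_j}|U_{3,j}|\le\Big(\sum_j|U_{3,j}|^2\Big)^{p/2}\max_j\|U_{3,j}\|_{L^\infty}^{1-p}. \]
By Khintchine's inequality, \eqref{eq:block} remains valid with a square function in any one slot. The block therefore contributes at most a constant times
\[ \ell\,\gamma_Q^{1-p}\,y_Q\Big(\sum_j\|h_{j,Q}\|_{L^2}^2\Big)^{p/2}\max_j\|h_{j,Q}\|_{L^2}^{1-p}\le\ell\,\gamma_Q^{1-p}\,y_Q\Big(\sum_j\|h_{j,Q}\|_{L^2}^2\Big)^{1/r}. \]
Sum over blocks using H\"older's inequality with exponents $(b/2,r,r)$ and \eqref{eq:count}. For an absolute $\delta_1>0$, we obtain
\begin{equation}\label{eq:d23}
W_3\lesssim\ell^Cn^{1/2-\delta_1}e(f_2)^{\delta_1},\qquad W_2\lesssim\ell^Cn^{1/2-\delta_1}e(f_3)^{\delta_1}.
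\end{equation}
If the $h_j$ occupy slot $1$, a block contributes $O(\ell n^{p/2}\max_j\gamma_Q(h_j)^{1-p})$ times the two factors $y_Q$ for $f_2$ and $f_3$. Apply the same H\"older inequality, and use \eqref{eq:count} for each $h_j$. The power of $n$ is $\frac p2+\frac2b<\frac12$, so
\begin{equation}\label{eq:d1}
W_1\lesssim\ell^Cn^{1/2-\delta_1}\big(e(f_2)e(f_3)\big)^{\delta_1}.
\end{equation}

\case{CASE 2. Off resonance: $\ell>1$.}
This case overlaps with Case 1, and we will interpolate between the two. We prove
\begin{align}
W_2,\,W_3&\lesssim n^{1/2}\ell^{-1/2},\qquad W_1\lesssim n\ell^{-1/2},\label{eq:a}\\
W_1&\lesssim n^{1/2}R_\ell^{-1},\label{eq:b}\\
W_1,\,W_2,\,W_3&\lesssim n^{1/4}\mu^{-1}.\label{eq:c}
\end{align}
By Case 1, the bounds \eqref{eq:a} and \eqref{eq:b} also hold for $\ell=1$. The bound \eqref{eq:c} follows from \eqref{eq:mod} with $q=\frac43$ and the $L^{8/3}_tL^4$ case of \eqref{eq:str}.

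For \eqref{eq:a}, fix $k_2$ or $k_3$, and call its slope $v_*$. As a function of $(\xi_1,v_1)$, the phase has the form $\Phi=a(\xi_1)-a'(\xi_1)|v_1-v_*|^2$, where $a,a'$ are two smooth functions and $a'\approx\mu$. For fixed $k_3$ this follows from $v_1-v_2=\xi_3(v_1-v_3)/\xi_2$. Since $dk_1=\xi_1^2\,d\xi_1\,dv_1$, the level sets of $\Phi$ satisfy
\begin{equation}\label{eq:levelset}
\int\delta_0(\Phi-\tau)\,dk_1\lesssim\mu^2 ,
\end{equation}
where $\delta_0$ here denotes the Dirac mass. By Plancherel and Cauchy-Schwarz, $\|G_L\|_{L^2_tL^2}\lesssim\mu$ for slots $2$ and $3$. Now \eqref{eq:mod} gives the first bound in \eqref{eq:a}. The second follows by applying the first to one interval at a time.

For \eqref{eq:b}, it suffices by \eqref{eq:mod} to show that $\|G_L\|_{L^2_tL^2}^2\lesssim\min(L,\mu)$ in slot $1$. There are two subcases.

\case{Case 2.1. $\ell\le1/\mu$.}
Localize $\Phi$ smoothly to an interval of length $\mu^2$, and call the corresponding part $G'$. By \eqref{eq:taylor}, the blocks of Case 1 become $(1,1)$-blocks, and $\|U_1\|_{L^\infty}\lesssim\|f_1\|_{L^2}$. Then \eqref{eq:block} and Cauchy-Schwarz in $Q$ give
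\[ \int|\lb G'(t),h\rb|\,dt\lesssim\|h\|_{L^2}. \]
Hence the time Fourier transform of $G'$ is bounded in $L^2(\R^3)$, and $\|G'\|_{L^2_tL^2}^2\lesssim\mu^2$. There are $O(\ell)$ such parts, and they are almost orthogonal. This gives the bound $L$.

\case{Case 2.2. $\ell>1/\mu$.}
Here $|\xi_3-\xi_2|\lesssim\mu$ and $|v_3-v_2|\lesssim\mu R_\ell$. By orthogonality, we may confine $\xi_2$ to an interval of length $\mu$ and $v_2$ to a square of side $\mu R_\ell$. Fix $k_1$, and consider the integral in \eqref{eq:levelset} with $dk_2$ in place of $dk_1$.

Where $|v_1-v_2|\ge\frac12$, the square subtends an angle $O(\mu)$ at $v_1$. Polar coordinates then give the bound $\mu\cdot\mu^{-1}\cdot\mu=\mu$. Where $|v_1-v_2|\le\frac12$, we have $\partial_{\xi_2}\Phi\gtrsim\mu$ and $R_\ell\approx1$. This gives $\mu^2/\mu=\mu$. The required bound follows from Cauchy-Schwarz.

\case{Summation.}
Consider slots $2$ and $3$ first. Take the geometric mean of \eqref{eq:a} with a small fixed power of \eqref{eq:d23} if $\ell\le1/\mu$, and with a small fixed power of \eqref{eq:c} otherwise. For an absolute $\delta_2>0$, this gives
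\begin{equation}\label{eq:comb}
W_2,\,W_3\lesssim n^{1/2-\delta_2}\ell^{-1/3}\cdot\begin{cases}e(f)^{\delta_2},&\ell\le1/\mu,\\ \mu^{\delta_2},&\ell>1/\mu,\end{cases}
\end{equation}
where $f$ is whichever of $f_2,f_3$ is fixed. Since $\ell\ge R_\ell^2$, the sum of $\ell^{-1/3}$ over the pieces which occur is $O(R^{-1/2})$. The second alternative in \eqref{eq:comb} can be summed in $\mu$ directly. For the first, write $f=\sum a_jf^j$, and let $f_{1,\mu}$ be the dyadic pieces of $f_1$. Schur's test gives
\begin{equation}\label{eq:schur}
\sum_\mu\sum_j\|f_{1,\mu}\|_{L^2}\,a_j\,\min(2^j\mu^{-3},2^{-j}\mu^3)^{\delta_2}\lesssim\|f_1\|_{L^2}\|f\|_{L^2}.
\end{equation}

For slot $1$, we may assume that $\epsilon$ is small. Combine \eqref{eq:b} with the power $2\epsilon$ of the second bound in \eqref{eq:a}. This gives
\[ W_1\lesssim n^{1/2+\epsilon}R_\ell^{-1/2}\ell^{-\epsilon}. \]
The terms with $\ell>1/\mu$ can be summed in $\ell$ and $\mu$. For $\ell\le1/\mu$, combine this further with a much smaller power of \eqref{eq:d1}. We keep the factor $\ell^{-\epsilon/2}$ and gain $(e(f_2)e(f_3))^{\epsilon'}$ for some $\epsilon'>0$. Decompose both $f_2$ and $f_3$ into types, and sum in $\mu$ as in \eqref{eq:schur}. This completes the proof of (i).

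For (ii), use \eqref{eq:d1} when $\ell=1$. For $\ell>1$, combine \eqref{eq:b} with the power $\frac1{200}$ of \eqref{eq:c}. The sum over $\ell$ costs only a factor $\log(2/\mu)$. \qed

\section{Proof of Proposition \ref{propB}}\label{BProof}

When $\phi$ occupies slot $1$ and $N$ is large, its finite energy confines most of it to slopes much smaller than $N$. The next lemma exploits this. It is stated for $N=1$.

\begin{lem}\label{thin}
There is an absolute $\delta>0$ with the following property. Let $\lambda$ be sufficiently small, and let $f_1$ have spectrum in $0<\xi\le\lambda$, $|v|\le\lambda$. Then $\R$ splits into $O(\lambda^{-6/5})$ intervals on each of which $\T(f_1,\cdot,\cdot)$ has growth $\frac12-\delta$ in slots $2$ and $3$, with constant $O(\lambda^{1/2+\delta})$.
\end{lem}

Let us deduce Proposition \ref{propB}, with $\|\phi\|_E=1$. If $\phi$ occupies slot $2$ or $3$, its relevant part has norm $O(\min(1,1/N))$. So \eqref{eq:piece} can be summed without any subdivision.

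If $\phi$ occupies slot $1$, then $N\lesssim K$. Split $\phi=\sum\phi_J$ over dyadic $J\ge1$, according to $1+|\xi|+|v|\approx J$. Then $\|\phi_J\|_{L^2}\lesssim1/J$. By \eqref{eq:piece}, the terms with $J\gtrsim N$ contribute $\sum N^{1/2}/J\lesssim1$.

For $J\ll N$, rescale and apply Lemma \ref{thin} with $\lambda\approx J/N$. Then apply the last statement of Lemma \ref{transfer}. The resulting bound is $N^{1/2}J^{-1}(J/N)^{1/2+\delta}$, which is summable in $J$ and $N$. The common refinement of all the partitions has $\lesssim\sum(N/J)^{6/5}\lesssim K^{6/5}$ intervals. This proves Proposition \ref{propB}.

\begin{proof}[Proof of Lemma \ref{thin}]
Let $\|f_1\|_{L^2}=1$ and $a_\mu=\|f_{1,\mu}\|_{L^2}$, where $\mu\le\lambda$. Let $\ell_0=\lambda^{-c_0}$, with $c_0>0$ a small absolute constant. We will find the partition and an absolute $c_1>0$ such that, on each interval, there are numbers $\beta_\mu$ satisfying
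\begin{equation}\label{eq:goal}
W_2,\,W_3\lesssim\beta_\mu n^{1/2}\ \text{ for all }\ell,\qquad\Big(\sum\beta_\mu^2\Big)^{1/2}\lesssim\lambda^{1/2+c_1}.
\end{equation}
In \eqref{eq:goal} the first slot contains $f_{1,\mu}$, without normalization.

This is enough. Take the geometric mean of \eqref{eq:goal} and \eqref{eq:comb}, giving the latter a small weight $\vartheta\ll c_1$. Then sum as in \eqref{eq:schur}, with $\beta_\mu^{1-\vartheta}a_\mu^\vartheta$ in place of $\|f_{1,\mu}\|_{L^2}$. The growth exponent is $\frac12-\vartheta\delta_2$, and the constant is $\lambda^{(1/2+c_1)(1-\vartheta)}$.

\case{CASE 1. $\ell>\ell_0$.}
The bound \eqref{eq:levelset} improves to $\mu^2\lambda$. If $|v_*|\ge\frac1{10}$, this is because the disc $|v_1|\le\lambda$ subtends an angle $O(\lambda)$ at $v_*$. Otherwise $\partial_{\xi_1}\Phi\gtrsim1$, and the integral is $O(\mu^2\lambda^2)$. Thus \eqref{eq:mod} gives
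\[ W_2,\,W_3\lesssim a_\mu(\lambda/\ell_0)^{1/2}n^{1/2}, \]
which is acceptable on every interval.

\case{CASE 2. $\ell\le\ell_0$.}
Now $|v_2|\approx1$. Cut the cells $Q$ of Section \ref{AProof} into angular sectors on which $\arg v$ varies by $\lambda\mu$. Choose a base point $k_2^0$ in each sector. Because $|\eta_1|\lesssim\lambda\mu$, the argument of $v_3$ differs from that of $v_2$ by $O(\lambda\mu)$. So the corresponding pieces of $f_3$ still have bounded overlap.

Split $\xi_1$ into intervals of length $c\mu$. By \eqref{eq:taylor}, we may also apply to $f_{1,\mu}$ the multiplier
\[ \chi_{k_2^0}(k)=\chi\Big(\frac{\omega(k)-\nabla\omega(k_2^0)\cdot k}{C\ell_0\mu^2}\Big), \]
where $\chi$ is a fixed smooth cutoff. After a rotation alone, we obtain $(\ell_0,\lambda)$-blocks. For all of them,
\[ \sup_{Y_1,Y_2}\int|U_1(T,Y)|^2\,dY_0\le A_\mu(T):=\mu^{-3}\sup_{k_2^0,\,y}\int|\chi_{k_2^0}(D)S(t)f_{1,\mu}|^2\,dx . \]

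\case{Choosing the partition.}
If $\mathcal U$ is a union of $m$ unit intervals, then
\begin{equation}\label{eq:log}
\int_{\mathcal U}A_\mu\,dT\lesssim\ell_0\log(2m)\,a_\mu^2 .
\end{equation}
This is a form of the endpoint Strichartz estimate in the plane, with the usual logarithmic loss. To prove it, use Plancherel's theorem in $x$, fix $\xi$, and linearize the supremum. By $TT^*$ and Schur's test, it suffices to check that
\[ \Big|\int e^{i(y\cdot\eta+t|\eta|^2/\xi)}\chi_k\chi_{k'}\,d\eta\Big|\lesssim\ell_0\mu^3\lb T\rb^{-1} \]
for any two base points $k,k'$.

Each cutoff has $L^1_\eta$ norm $O(\ell_0\mu^3)$, which settles the case $|T|\le1$. For $|T|>1$, write each cutoff as a superposition of exponentials. These translate the free Schr\"odinger kernel in space and time. Separate smoothly the terms whose time shift is at most $|t|/4$. They contribute $O(\mu/|t|)=O(\mu^3/|T|)$. The remainder is a multiplier with $L^1_\eta$ norm $O(\ell_0\mu^3/|T|)$. This proves \eqref{eq:log}.

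Let $h_\mu$ be the restriction of $A_\mu$ to the unit intervals on which its integral exceeds $\lambda^4a_\mu^2$. By \eqref{eq:log}, there are $O(\lambda^{-5})$ such intervals, and $\int h_\mu\lesssim\ell_0\log(1/\lambda)a_\mu^2$. Put
\[ \varphi_\sigma(T)=\sigma^{-1}\lb T/\sigma\rb^{-2},\qquad\sigma_\mu=\max(1,\mu\lambda^{-2}), \]
and define, for a time interval $I$,
\[ H_\mu(I)=\int_Ih_\mu*(\varphi_1+\varphi_{\sigma_\mu})\,dT+\lambda^2a_\mu^2 . \]
Here and below, $I$ and its length are measured in the variable $T$ belonging to $\mu$.

The integral terms, summed over $\mu$, define a measure on the time axis. It has no atoms, and its total mass is $O(\ell_0\log(1/\lambda))$. So we can split $\R$ into $O(\lambda^{-6/5})$ intervals on which
\begin{equation}\label{eq:Hsmall}
\sum_\mu H_\mu(I)\lesssim\lambda^{11/10}.
\end{equation}

\case{The estimate on a block.}
We claim that, for every interval $I$,
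\begin{equation}\label{eq:blockI}
\int_I\int|U_1U_2U_3|\lesssim\beta_\mu\|f_2\|_{L^2}\|f_3\|_{L^2},\quad\beta_\mu=\ell_0(\lambda a_\mu^2)^{\frac p2}H_\mu(I)^{\frac{1-p}2}+H_\mu(I)^{\frac12}.
\end{equation}

Suppose first that $|I|\le1$. Bernstein's inequality in $Y_0$ gives $\|U_1(T)\|_{L^\infty}^2\lesssim A_\mu(T)$. The left side of \eqref{eq:blockI} is therefore at most a constant times $(|I|\int_IA_\mu)^{1/2}\|f_2\|_{L^2}\|f_3\|_{L^2}$. Since $|I|\int_IA_\mu\lesssim H_\mu(I)$, the claim follows in this case.

For longer intervals, use boxes $B$ of dimensions $r\times r\times r\times\lambda^{-1}$. We take $r=\lambda^{-2}$ if $|I|\ge\sigma_\mu$, and $r=1/\mu$ if $1<|I|<\sigma_\mu$. In both cases $r\le\lambda^{-2}$ and $\mu r\le|I|$. Let $\chi_B$ be an adapted function as in Section \ref{restProof}, and put $\m_i(B)=r^{-1}\|\chi_BU_i\|_{L^2}^2$.

Write $\mathbf g=(g_0,g_1,0)$, where $g_1\approx1$, and change variables to
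\[ T'=T-\mu Y_1/g_1,\qquad Y_0'=Y_0-g_0Y_1/g_1,\qquad Y'=(Y_1,Y_2). \]
The frequency dual to $Y_1$ is now $(\mu s+\mathbf g\cdot\kappa)/g_1=\tau/(\mu g_1)$. On the spectrum of $U_1$ this is $O(\lambda^2)$, since $\omega(k_1)=O(\mu\lambda^2)$. Also $|\kappa_2|\lesssim\lambda$. Hence $U_1$ is essentially constant in $Y'$ across $B$. More precisely, let $\Pi$ be the $r\times\lambda^{-1}$ rectangle over which $Y'$ ranges in $B$. Then
\[ \sup_{Y'\in\Pi}|U_1(T',Y_0',Y')|^2\lesssim\int|U_1(T',Y_0',Y')|^2\,w_\Pi(Y')\,dY', \]
where $w_\Pi$ is a rapidly decaying weight adapted to $\Pi$, with integral $1$.

Let $F_B$ be the $L^2$ norm of $\sup_\Pi|U_1|$ over the projection of $B\cap\{T\in I\}$ to the $(T',Y_0')$ plane. For fixed $Y'$, the lines $T'=\text{const}$ are lines in the $x$ direction at a fixed time. Moving $Y'$ across $\Pi$ changes that time by $O(\mu r)$. Let $I_B$ be the part of $I$ which lies in the time range of $B$, and put $\sigma=\max(1,\mu r)\in\{1,\sigma_\mu\}$. Then
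\[ F_B^2\lesssim\int A_\mu(T)\big\lb\operatorname{dist}(T,I_B)/\sigma\big\rb^{-2}\,dT\lesssim H_\mu(I). \]
For the part $h_\mu$ of $A_\mu$, the last step uses $\sigma\le|I|$. For the part $A_\mu-h_\mu$, it uses $|I_B|+\sigma\lesssim\lambda^{-2}$. When $r=\lambda^{-2}$, the rectangle $\Pi$ has area $\lambda^{-3}$. In that case we also have $F_B^2\lesssim\lambda\m_1(B)$, with a rapidly decaying weight in the definition of $\m_1$.

Next, $\chi_BU_2$ and $\chi_BU_3$ have spectra within $O(1/r)$ of their surfaces. Fix the frequencies dual to $Y'$, separately for the two functions. The surfaces then cut out two curves in the $(s,\kappa_0)$ plane. These curves are transversal, by the determinant computed in Lemma \ref{block}. Indeed, the gradient of $\mu s+\mathbf g\cdot\kappa$ is $\nabla F_1+O(\lambda)$. Translates of the $1/r$-neighborhoods of the curves therefore meet in area $O(r^{-2})$. Plancherel and Cauchy-Schwarz give
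\[ \Big\|\,\|\chi_BU_2\|_{L^2_{Y'}}\|\chi_BU_3\|_{L^2_{Y'}}\Big\|_{L^2_{T',Y_0'}}\lesssim\big(\m_2(B)\m_3(B)\big)^{1/2}. \]
Combining the two estimates,
\[ \int_{B\cap\{T\in I\}}|U_1U_2U_3|\lesssim F_B\big(\m_2(B)\m_3(B)\big)^{1/2}. \]

If $r=1/\mu$, then $|I|\le r$, because $\mu\le\lambda$. Conservation of the $L^2$ norm shows that $\m_i(B)$, summed over the boxes which meet $\{T\in I\}$, is $O(\|f_i\|_{L^2}^2)$ for $i=2,3$. This gives \eqref{eq:blockI}. If $r=\lambda^{-2}$, use
\[ F_B\lesssim(\lambda\m_1(B))^{p/2}H_\mu(I)^{(1-p)/2},\qquad\m_i(B)\lesssim\|f_i\|_{L^2}^2\quad(i=2,3), \]
and sum over $B$ by the first estimate in \eqref{eq:block}. This proves \eqref{eq:blockI} in the remaining case.

\case{Conclusion.}
By Khintchine's inequality, \eqref{eq:blockI} holds with a square function in slot $2$ or $3$. The cutoff $\chi_L(\Phi)$ averages over shifts of $I$, with a weight which decays rapidly at unit scale in $T$. This is harmless, since $H_\mu(I+\sigma)\lesssim\lb\sigma\rb^2H_\mu(I)$. Summing the blocks by Cauchy-Schwarz gives $W_2,W_3\lesssim\beta_\mu n^{1/2}$. Finally, \eqref{eq:Hsmall} and H\"older's inequality give
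\[ \sum_\mu\beta_\mu^2\lesssim\ell_0^2\lambda^{1+(1-p)/10}. \]
Taking $c_0=(1-p)/40$ proves \eqref{eq:goal}, and with it the lemma.
\end{proof}

\end{document}
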